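\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,theorem}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Xn}{\underline{X}_{n}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the frequency domain representation of the Gaussian likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subba Rao and Yang showed that extending a stationary time series by its best linear predictors gives a Fourier transform which is biorthogonal to the usual discrete Fourier transform. This identifies exactly the difference between the Gaussian and Whittle likelihoods. We prove their theorem from the normal equations alone. The extended series is the convolution of the autocovariance with a sequence of length $n$, so its Fourier series converges and can be summed at sight. Baxter's inequality and spectral factorisation are not needed, and absolute summability of the autocovariance suffices. The same formula gives a short proof of the $O(n^{-1})$ bound between the two likelihoods, with a remainder term smaller by a factor of $n$. It also applies to long memory ARFIMA models.
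\end{abstract}

\section{Introduction}

The likelihood of \citet{whi53} replaces the Toeplitz covariance matrix of a stationary time series by a circulant matrix. This makes it cheap to evaluate, but introduces an error at the two ends of the sample. \citet{dah88} and \citet{syk19} propose ways to reduce the resulting bias, and \citet{sha75} and \citet{cou82} study approximations to the inverse Toeplitz matrix. An exact description of the error was found by \citet{sy21}, hereafter SY. We follow their notation and the numbering of their arXiv version.

Let $\Xn=(X_1,\ldots,X_n)'$ be the data, and let $f_\theta$ be a candidate spectral density with $n\times n$ covariance matrix $\Gamma_n(f_\theta)$. The terms of the Gaussian and Whittle likelihoods which involve the data are
\[
\mathcal{L}_n(\theta)=\frac1n\Xn'\Gamma_n(f_\theta)^{-1}\Xn
\quad\textrm{and}\quad
K_n(\theta)=\frac1n\sum_{k=1}^n\frac{|J_n(\omega_{k,n})|^2}{f_\theta(\omega_{k,n})},
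\]
where $\omega_{k,n}=2\pi k/n$ and $J_n(\omega)=n^{-1/2}\sum_{t=1}^nX_te^{it\omega}$ is the discrete Fourier transform (DFT). SY define the \emph{complete DFT} by letting this sum run over all integers, with each unobserved value replaced by its best linear predictor. Their main result (Theorems 2.1 and 2.2) has two parts. The complete DFT is biorthogonal to the DFT, and substituting it for one factor of $|J_n|^2$ turns $K_n$ into $\mathcal{L}_n$.

SY prove biorthogonality by periodising the predictors and applying Poisson summation. They also point out that it can be verified directly, since a predictor has the same covariances with the data as the variable it predicts; see also \citet{dsy21}. This verification is the shortest argument we know of. However, it presupposes that the infinite sum of predictors converges. SY obtain convergence from a multistep version of the inequality of \citet{bax62,bax63}, which they prove in their Appendix C.1 by a Wiener--Hopf argument in a Banach algebra. The inverse Toeplitz matrix is then recovered from biorthogonality by a further lemma.

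Our objective is to replace these steps by one. In Section \ref{sec:main} we write the predictors in terms of the vector $\Gamma_n(f)^{-1}\Xn$. The complete DFT then factorises as $f$ times the DFT of this vector. Convergence, biorthogonality and the likelihood identity can all be read from this factorisation.

The ingredients have a history. The form of the predictor which we use is called dual kriging in geostatistics \citep{chi12}. Its Fourier transform, a weight function times a trigonometric polynomial, appears in minimum norm extrapolation \citep{byr84,cab91}. The vector $\Gamma_n(f)^{-1}\Xn$ is the dual vector of \citet{kas09}, and SY (Remark 2.1) deduce the factorisation at the frequencies $\omega_{k,n}$ \emph{from} their theorem. The closest later work is \citet{sy23}, who combine prediction with deconvolution for semi-infinite Toeplitz systems and state a finite analogue in their Remark 2.3. A related time domain formula for the inverse, based on the dual process, is proved by \citet{ino23}. Our contribution is to establish the factorisation first, and to show that it removes the need for Baxter's inequality.

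In Section \ref{sec:approx} we use the factorisation to reprove and sharpen the bounds between the two likelihoods (SY, Theorems 3.1 and 3.2). Section \ref{sec:conc} discusses multivariate and long memory time series. We do not revisit the higher order expansion or the estimators in SY. The main result is proved in full in Section \ref{sec:main}, and the Appendix contains two proofs for the later sections.

\section{The Gaussian likelihood and the complete DFT}\label{sec:main}

\subsection{Preliminaries}

Let $\{X_t\}$ be a real, zero mean, second order stationary time series with autocovariance $c(r)$ and spectral density $f(\omega)=\sum_{r\in\Z}c(r)e^{ir\omega}$. For zero mean complex random vectors, $\cov_f(U,V)=\Ex[UV^*]$.

\begin{assumption}\label{ass:A}
$\sum_{r\in\Z}|c(r)|<\infty$ and $\inf_\omega f(\omega)>0$.
\end{assumption}
This is weaker than the condition in SY, who require $\sum_r|rc(r)|<\infty$. The matrix $\Gamma_n(f)=(c(s-t))_{s,t=1}^n$ is positive definite, because
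$x'\Gamma_n(f)x=(2\pi)^{-1}\int_0^{2\pi}|\sum_tx_te^{it\omega}|^2f(\omega)d\omega$.
Let $F_n$ be the unitary matrix with entries $(F_n)_{k,t}=n^{-1/2}e^{it\omega_{k,n}}$, and put
\[
\Delta_n(g)=\diag\big(g(\omega_{1,n}),\ldots,g(\omega_{n,n})\big),
\qquad C_n(g)=F_n^*\Delta_n(g)F_n .
\]
Thus $K_n(\theta)=n^{-1}\Xn'C_n(f_\theta^{-1})\Xn$.

For $\tau\in\Z$, the best linear predictor of $X_\tau$ given $\Xn$ is $\widehat X_{\tau,n}=\sum_{t=1}^n\phi_{t,n}(\tau)X_t$, where the coefficients are the unique solution of the normal equations
\begin{equation}\label{eq:normal}
\sum_{t=1}^n\phi_{t,n}(\tau)c(t-s)=c(\tau-s),\qquad 1\le s\le n .
\end{equation}
In particular $\widehat X_{\tau,n}=X_\tau$ for $1\le\tau\le n$. Since $c$ is even, replacing $(s,t,\tau)$ by $(n+1-s,n+1-t,n+1-\tau)$ in (\ref{eq:normal}) shows that
\begin{equation}\label{eq:reflect}
\phi_{t,n}(n+1-\tau)=\phi_{n+1-t,n}(\tau).
\end{equation}
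The complete DFT and the predictive DFT are
\[
\widetilde J_n(\omega;f)=n^{-1/2}\sum_{\tau\in\Z}\widehat X_{\tau,n}e^{i\tau\omega}
\quad\textrm{and}\quad
\widehat J_n(\omega;f)=\widetilde J_n(\omega;f)-J_n(\omega).
\]
By (\ref{eq:reflect}) and $e^{in\omega_{k,n}}=1$, the coefficient of $X_t$ in $\widehat J_n(\omega_{k,n};f)$ is
\begin{equation}\label{eq:D}
D_n(f)_{k,t}=n^{-1/2}\sum_{\tau\le0}\Big(\phi_{t,n}(\tau)e^{i\tau\omega_{k,n}}
+\phi_{n+1-t,n}(\tau)e^{-i(\tau-1)\omega_{k,n}}\Big).
\end{equation}
Hence the $k$th entry of $(F_n+D_n(f))\Xn$ is $\widetilde J_n(\omega_{k,n};f)$. The convergence of these series is part of Theorem \ref{thm:bio}.

\subsection{Motivation}

Suppose $n=1$. Then $\widehat X_{\tau,1}=c(\tau-1)X_1/c(0)$, so the extended series is a shifted and rescaled copy of the autocovariance. Its Fourier transform is $f(\omega)e^{i\omega}X_1/c(0)$. For general $n$, the only change is that there are $n$ shifted copies.

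\subsection{The biorthogonal transform}

\begin{theorem}[Factorisation and biorthogonality]\label{thm:bio}
Suppose $f$ satisfies Assumption \ref{ass:A}. Let $n\ge1$ and $(Y_1,\ldots,Y_n)'=\Gamma_n(f)^{-1}\Xn$. Then $\sum_{\tau\in\Z}|\phi_{t,n}(\tau)|<\infty$ for $1\le t\le n$, and for every $\omega$
\begin{equation}\label{eq:key}
\widetilde J_n(\omega;f)=f(\omega)\,n^{-1/2}\sum_{s=1}^nY_se^{is\omega}.
\end{equation}
Moreover,
\begin{equation}\label{eq:matrix}
F_n+D_n(f)=\Delta_n(f)F_n\Gamma_n(f)^{-1}
\end{equation}
and
\begin{equation}\label{eq:bio}
\cov_f\big((F_n+D_n(f))\Xn,\,F_n\Xn\big)=\Delta_n(f).
\end{equation}
That is, $\cov_f\big(\widetilde J_n(\omega_{k_1,n};f),J_n(\omega_{k_2,n})\big)=f(\omega_{k_1,n})\delta_{k_1,k_2}$ for $1\le k_1,k_2\le n$.
\end{theorem}
\noindent PROOF. Solving (\ref{eq:normal}) gives, for all $\tau\in\Z$,
\begin{equation}\label{eq:conv}
\phi_{t,n}(\tau)=\sum_{s=1}^nc(\tau-s)\big(\Gamma_n(f)^{-1}\big)_{s,t},
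\qquad\textrm{so}\qquad
\widehat X_{\tau,n}=\sum_{s=1}^nc(\tau-s)Y_s .
\end{equation}
A finite linear combination of shifts of $c$ is absolutely summable. Multiply (\ref{eq:conv}) by $n^{-1/2}e^{i\tau\omega}$ and sum over $\tau$. Since $\sum_\tau c(\tau-s)e^{i\tau\omega}=f(\omega)e^{is\omega}$, this gives (\ref{eq:key}). The coefficient of $X_t$ in (\ref{eq:key}) at $\omega=\omega_{k,n}$ is the $(k,t)$ entry of (\ref{eq:matrix}). Finally, the covariance in (\ref{eq:bio}) is
$(F_n+D_n(f))\Gamma_n(f)F_n^*=\Delta_n(f)F_nF_n^*=\Delta_n(f)$.
\hfill$\Box$

\subsection{The likelihood identity}

Equation (\ref{eq:matrix}) is an identity between deterministic matrices. It can therefore be applied to $f_\theta$ whether or not the model is correctly specified.

\begin{theorem}[The Gaussian likelihood in terms of the DFT]\label{thm:gauss}
Suppose $f_\theta$ satisfies Assumption \ref{ass:A}. Then
\begin{eqnarray}
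\Gamma_n(f_\theta)^{-1}&=&F_n^*\Delta_n(f_\theta^{-1})\big(F_n+D_n(f_\theta)\big),\label{eq:inv}\\
\Gamma_n(f_\theta)^{-1}-C_n(f_\theta^{-1})&=&F_n^*\Delta_n(f_\theta^{-1})D_n(f_\theta),\label{eq:diff}
\end{eqnarray}
and for every real data vector $\Xn$,
\begin{eqnarray*}
\mathcal{L}_n(\theta)&=&\frac1n\sum_{k=1}^n
\frac{\widetilde J_n(\omega_{k,n};f_\theta)\overline{J_n(\omega_{k,n})}}{f_\theta(\omega_{k,n})},\\
\mathcal{L}_n(\theta)-K_n(\theta)&=&\frac1n\sum_{k=1}^n
\frac{\widehat J_n(\omega_{k,n};f_\theta)\overline{J_n(\omega_{k,n})}}{f_\theta(\omega_{k,n})}.
\end{eqnarray*}
\end{theorem}
\noindent PROOF. Multiplying (\ref{eq:matrix}) on the left by $F_n^*\Delta_n(f_\theta^{-1})$ gives (\ref{eq:inv}), and subtracting $C_n(f_\theta^{-1})$ gives (\ref{eq:diff}). The last two identities are the quadratic forms of (\ref{eq:inv}) and (\ref{eq:diff}) in $\Xn$, divided by $n$.
\hfill$\Box$

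\vspace{2mm}
This completes the proof of Theorem 2.1, Corollary 2.1 and Theorem 2.2 of SY. Baxter's inequality controls the predictors uniformly in $n$, whereas these identities concern one fixed $n$. This is why it can be dispensed with.

\section{Bounds between the two likelihoods}\label{sec:approx}

To bound the size of (\ref{eq:diff}) we do need uniformity in $n$. We show that this also follows from (\ref{eq:key}).

The bounds of SY are stated in terms of the classical spectral factorisation, which is the only external result used in this section (see \citealp{bax62}, and \citealp{kre11}, Lemma 2.1). Suppose $f$ satisfies Assumption \ref{ass:A} and $\sum_r|r|^K|c(r)|<\infty$ for some $K\ge0$. Then $f=\sigma^2|\psi|^2$ with $\sigma^2>0$, where
\[
\psi(\omega)=1+\sum_{j\ge1}\psi_je^{-ij\omega},\qquad
\phi(\omega)=\frac1{\psi(\omega)}=1-\sum_{j\ge1}\phi_je^{-ij\omega},
\]
the coefficients are real, and $\sum_jj^K(|\phi_j|+|\psi_j|)<\infty$.

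\begin{assumption}\label{ass:B}
$\inf_\omega f(\omega)>0$ and $\sum_r|r|^K|c(r)|<\infty$ for some $K\ge1$.
\end{assumption}

For a matrix or vector $A$, let $\|A\|_1$ be the sum of the absolute values of its entries. For a Fourier series $v(\omega)=\sum_\tau v_\tau e^{i\tau\omega}$ with scalar or vector coefficients, let $\|v\|_W=\sum_\tau\|v_\tau\|_1$. If $g$ is scalar, then $\|gv\|_W\le\|g\|_W\|v\|_W$. We also write
\[
\phi_t^\infty(\omega)=\sum_{s\ge0}\phi_{t+s}e^{-is\omega},\qquad
S=\sum_{j\ge1}j|\phi_j|,\qquad
\eta_n=\|\psi\|_W\sum_{j>n}|\phi_j| .
\]
The first order approximation to $D_n(f)$ in SY is
\begin{equation}\label{eq:Dinf}
D_{\infty,n}(f)_{k,t}=n^{-1/2}\Big(\psi(\omega_{k,n})\phi_t^\infty(\omega_{k,n})
+e^{i\omega_{k,n}}\overline{\psi(\omega_{k,n})\phi_{n+1-t}^\infty(\omega_{k,n})}\Big).
\end{equation}

\subsection{An identity at the boundary}

Collect the predictor coefficients in the row vector $p_\tau=(\phi_{1,n}(\tau),\ldots,\phi_{n,n}(\tau))$, and define
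\[
P_-(\omega)=\sum_{\tau\le0}p_\tau e^{i\tau\omega},\qquad
P_\infty(\omega)=\psi(\omega)\big(\phi_1^\infty(\omega),\ldots,\phi_n^\infty(\omega)\big).
\]
By (\ref{eq:D}) and (\ref{eq:Dinf}), these two functions determine $D_n(f)$ and $D_{\infty,n}(f)$ respectively.

\begin{lemma}\label{lem:boundary}
Suppose $f$ satisfies Assumption \ref{ass:B}. Then for every $n\ge1$
\begin{equation}\label{eq:boundary}
P_-(\omega)=P_\infty(\omega)+\psi(\omega)\sum_{t>n}\phi_t^\infty(\omega)\,p_t .
\end{equation}
Moreover,
\begin{equation}\label{eq:norms}
\|P_\infty\|_W\le S\|\psi\|_W
\quad\textrm{and}\quad
\|P_--P_\infty\|_W\le\eta_n\|P_-\|_W .
\end{equation}
\end{lemma}
\noindent PROOF. By (\ref{eq:key}), $P(\omega)=\sum_{\tau\in\Z}p_\tau e^{i\tau\omega}$ is $f(\omega)$ times a linear combination of $e^{i\omega},\ldots,e^{in\omega}$. The function $\phi f=\sigma^2\overline\psi$ has no negative frequencies. Hence the part of $\phi P$ with frequencies $\le0$ vanishes.

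We now compute this part. It contains all of $\phi P_-$, and for each $t\ge1$ the term $\phi(\omega)e^{it\omega}p_t$ contributes $-\phi_t^\infty(\omega)p_t$ to it. Therefore
\[
\phi P_-=\sum_{t\ge1}\phi_t^\infty p_t .
\]
Since $p_1,\ldots,p_n$ are the unit vectors, multiplying by $\psi$ gives (\ref{eq:boundary}). For (\ref{eq:norms}), use $\|\phi_t^\infty\|_W=\sum_{j\ge t}|\phi_j|$ and note that $\sum_{t>n}\|p_t\|_1=\|P_-\|_W$ by (\ref{eq:reflect}).
\hfill$\Box$

\vspace{2mm}
For an AR$(p)$ model with $p\le n$, the sum in (\ref{eq:boundary}) is zero. Thus $D_n(f)=D_{\infty,n}(f)$, and we recover the formula for the predictive DFT in SY, Theorem 2.3.

Equation (\ref{eq:boundary}) can be viewed as a fixed point form of the alternating projection series of \citet{ino06}. Below we absorb its last term into the left hand side, a device which goes back to \citet{bax63}. Here the device is applied to all prediction horizons at once. For Baxter inequalities which are uniform in the horizon, see \citet{yan23}.

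\subsection{The first order approximation}

For a random variable $Z$, let $\|Z\|_{\Ex,q}=(\Ex|Z|^q)^{1/q}$. For a time series, let $\|X\|_{\Ex,2q}=\sup_t\|X_t\|_{\Ex,2q}$. If $q\ge1$, the Minkowski and Cauchy--Schwarz inequalities give, for any $n\times n$ matrix $A$,
\begin{equation}\label{eq:moment}
\|\Xn'A\Xn\|_{\Ex,q}\le\|A\|_1\|X\|_{\Ex,2q}^2 .
\end{equation}
Hence it is enough to bound matrices.

\begin{theorem}[The AR$(\infty)$ approximation]\label{thm:approx}
Suppose $f$ satisfies Assumption \ref{ass:B} and $f_\theta$ satisfies Assumption \ref{ass:A}. Let $B=2S\|\psi\|_W\|f_\theta^{-1}\|_W$, where $S$ and $\psi$ correspond to $f$. There is an $\varepsilon\in(0,1)$, depending only on $f$, such that for all $n\ge1$
\begin{eqnarray}
\big\|F_n^*\Delta_n(f_\theta^{-1})D_{\infty,n}(f)\big\|_1&\le&B,\label{eq:b1}\\
\big\|F_n^*\Delta_n(f_\theta^{-1})\big(D_n(f)-D_{\infty,n}(f)\big)\big\|_1&\le&\frac{B\eta_n}{1-\varepsilon}.\label{eq:b2}
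\end{eqnarray}
For a given $n$, (\ref{eq:b2}) also holds with any $\varepsilon$ such that $\eta_n\le\varepsilon<1$.
\end{theorem}
\noindent PROOF. See Appendix \ref{app:approx}. \hfill$\Box$

\begin{theorem}[The distance between the likelihoods]\label{thm:bound}
Suppose $f_\theta$ satisfies Assumption \ref{ass:B}, and define $B$, $\eta_n$ and $\varepsilon$ with $f=f_\theta$. Then for all $n\ge1$
\[
\big\|\Gamma_n(f_\theta)^{-1}-C_n(f_\theta^{-1})\big\|_1\le B\Big(1+\frac{\eta_n}{1-\varepsilon}\Big).
\]
For any time series with $\|X\|_{\Ex,2q}<\infty$ and $q\ge1$,
\[
\|\mathcal{L}_n(\theta)-K_n(\theta)\|_{\Ex,q}\le\frac Bn\Big(1+\frac{\eta_n}{1-\varepsilon}\Big)\|X\|_{\Ex,2q}^2 .
\]
\end{theorem}
\noindent PROOF. Add (\ref{eq:b1}) and (\ref{eq:b2}), and use (\ref{eq:diff}) and (\ref{eq:moment}). \hfill$\Box$

\begin{remark}[Comparison with the constants in SY]
Let $\|g\|_{(K)}=\sum_r(2^K+|r|^K)|g_r|$, and let $\sigma_\theta$ and $\phi_\theta$ come from the factorisation of $f_\theta$. The bounds in SY involve $\rho_{n,K}=\sum_{j>n}j^K|\phi_j|$,
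\[
A_K=2\sigma_\theta^{-2}\|\psi\|_{(0)}\|\phi_\theta\|_{(0)}^2\|\phi\|_{(K)}
\quad\textit{and}\quad
C_{f,0}=\frac{3-\varepsilon}{1-\varepsilon}\|\phi\|_{(0)}^2\|\psi\|_{(0)}^2 .
\]
The condition on $\varepsilon$ and $n$ in their Baxter inequality implies $\eta_n\le\varepsilon$, so their $\varepsilon$ can be used above. We have $\|f_\theta^{-1}\|_W\le\sigma_\theta^{-2}\|\phi_\theta\|_W^2$, $S\le\|\phi\|_{(1)}$ and $\eta_n\le\|\psi\|_W\rho_{n,K}n^{-K}$. Since $\|\phi\|_W$ and $\|\psi\|_W$ are at least one, it follows that
\[
B\le A_1\le A_K
\quad\textit{and}\quad
\frac{B\eta_n}{1-\varepsilon}\le\frac{C_{f,0}A_K\rho_{n,K}}{n^{K}} .
\]
The bounds in Theorems 3.1 and 3.2 of SY have $n^{K-1}$ in this denominator and require $K>1$. All of them therefore follow from Theorems \ref{thm:approx} and \ref{thm:bound} and (\ref{eq:moment}).
\end{remark}

\section{Concluding remarks}\label{sec:conc}

We have derived the frequency domain form of the Gaussian likelihood from the single formula (\ref{eq:conv}). This formula does not use time reversal, and it remains true for vector time series, with $c(r)=\cov(X_{t+r},X_t)$ and with $Y_s$ the $s$th block of $\Gamma_n(f)^{-1}\Xn$. So (\ref{eq:key}) holds for an absolutely summable matrix autocovariance whose spectral density is positive definite.

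Nor is absolute summability essential. The proof of (\ref{eq:key}) at a given frequency needs only the convergence of the Fourier series of $f$ at that frequency. In their Section 7, SY give a long memory version of (\ref{eq:inv}) under the assumption that the predictive DFT is well defined away from frequency zero. The following result verifies this assumption. In it, $c(r)=(2\pi)^{-1}\int_0^{2\pi}f(\omega)e^{-ir\omega}d\omega$.

\begin{theorem}[Long memory]\label{thm:long}
Suppose the spectral density $f$ is continuous and positive on $(0,2\pi)$, and $\sum_r|c(r+1)-c(r)|<\infty$. Then for $0<\omega<2\pi$, the sums over $\tau\le0$ and $\tau>n$ in $\widehat J_n(\omega;f)$ converge and (\ref{eq:key}) holds. Let $n\ge2$, let $\widetilde F_n$ and $\widetilde D_n(f)$ consist of the first $n-1$ rows of $F_n$ and of (\ref{eq:D}), and let $\widetilde\Delta_n(f)=\diag(f(\omega_{1,n}),\ldots,f(\omega_{n-1,n}))$. Then
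\[
\big(I_n-n^{-1}\mathbf 1_n\mathbf 1_n'\big)\Gamma_n(f)^{-1}
=\widetilde F_n^*\widetilde\Delta_n(f)^{-1}\big(\widetilde F_n+\widetilde D_n(f)\big),
\]
where $\mathbf 1_n=(1,\ldots,1)'$. The conditions hold for every causal, invertible ARFIMA$(p,d,q)$ model with $0<d<1/2$.
\end{theorem}
\noindent PROOF. See Appendix \ref{app:long}. \hfill$\Box$

\vspace{2mm}
Here $\widetilde D_n(f)$ is defined by the predictors. SY also express its entries as a series in the AR$(\infty)$ coefficients. We make no claim about the convergence of that series under long memory.

\begin{thebibliography}{99}

\bibitem[Baxter(1962)]{bax62}
G.~Baxter. An asymptotic result for the finite predictor. \emph{Math. Scand.}, 10:137--144, 1962.

\bibitem[Baxter(1963)]{bax63}
G.~Baxter. A norm inequality for a ``finite-section'' Wiener--Hopf equation. \emph{Illinois J. Math.}, 7:97--103, 1963.

\bibitem[Byrne and Fitzgerald(1984)]{byr84}
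C.~L. Byrne and R.~M. Fitzgerald. Spectral estimators that extend the maximum entropy and maximum likelihood methods. \emph{SIAM J. Appl. Math.}, 44:425--442, 1984.

\bibitem[Cabrera and Parks(1991)]{cab91}
S.~D. Cabrera and T.~W. Parks. Extrapolation and spectral estimation with iterative weighted norm modification. \emph{IEEE Trans. Signal Process.}, 39:842--851, 1991.

\bibitem[Chil\`es and Delfiner(2012)]{chi12}
J.-P. Chil\`es and P.~Delfiner. \emph{Geostatistics: Modeling Spatial Uncertainty}. Wiley, second edition, 2012.

\bibitem[Coursol and Dacunha-Castelle(1982)]{cou82}
J.~Coursol and D.~Dacunha-Castelle. Remarques sur l'approximation de la vraisemblance d'un processus gaussien stationnaire. \emph{Teor. Veroyatnost. i Primenen.}, 27:155--160, 1982.

\bibitem[Dahlhaus(1988)]{dah88}
R.~Dahlhaus. Small sample effects in time series analysis: a new asymptotic theory and a new estimate. \emph{Ann. Statist.}, 16:808--841, 1988.

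\bibitem[Das et~al.(2021)]{dsy21}
S.~Das, S.~Subba~Rao, and J.~Yang. Spectral methods for small sample time series: A complete periodogram approach. \emph{J. Time Series Anal.}, 42:597--621, 2021. arXiv:2007.00363.

\bibitem[Hosking(1981)]{hos81}
J.~R.~M. Hosking. Fractional differencing. \emph{Biometrika}, 68:165--176, 1981.

\bibitem[Inoue(2023)]{ino23}
A.~Inoue. Explicit formulas for the inverses of Toeplitz matrices, with applications. \emph{Probab. Theory Related Fields}, 185:513--552, 2023. arXiv:2105.01165.

\bibitem[Inoue and Kasahara(2006)]{ino06}
A.~Inoue and Y.~Kasahara. Explicit representation of finite predictor coefficients and its applications. \emph{Ann. Statist.}, 34:973--993, 2006.

\bibitem[Kasahara et~al.(2009)]{kas09}
Y.~Kasahara, M.~Pourahmadi, and A.~Inoue. Duals of random vectors and processes with applications to prediction problems with missing values. \emph{Statist. Probab. Lett.}, 79:1637--1646, 2009.

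\bibitem[Kreiss et~al.(2011)]{kre11}
J.-P. Kreiss, E.~Paparoditis, and D.~N. Politis. On the range of validity of the autoregressive sieve bootstrap. \emph{Ann. Statist.}, 39:2103--2130, 2011.

\bibitem[Shaman(1975)]{sha75}
P.~Shaman. An approximate inverse for the covariance matrix of moving average and autoregressive processes. \emph{Ann. Statist.}, 3:532--538, 1975.

\bibitem[Subba~Rao and Yang(2021)]{sy21}
S.~Subba~Rao and J.~Yang. Reconciling the Gaussian and Whittle likelihood with an application to estimation in the frequency domain. \emph{Ann. Statist.}, 49:2774--2802, 2021. arXiv:2001.06966.

\bibitem[Subba~Rao and Yang(2023)]{sy23}
S.~Subba~Rao and J.~Yang. A prediction perspective on the Wiener--Hopf equations for time series. \emph{J. Time Series Anal.}, 44:23--42, 2023. arXiv:2107.04994.

\bibitem[Sykulski et~al.(2019)]{syk19}
A.~M. Sykulski, S.~C. Olhede, A.~P. Guillaumin, J.~M. Lilly, and J.~J. Early. The debiased Whittle likelihood. \emph{Biometrika}, 106:251--266, 2019.

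\bibitem[Whittle(1953)]{whi53}
P.~Whittle. The analysis of multiple stationary time series. \emph{J. R. Stat. Soc. Ser. B}, 15:125--139, 1953.

\bibitem[Yang(2023)]{yan23}
J.~Yang. On the asymptotic behavior of a finite section of the optimal causal filter. arXiv:2302.02613, 2023.

\end{thebibliography}

\appendix

\section{Proof of Theorems \ref{thm:approx} and \ref{thm:long}}

\subsection{Proof of Theorem \ref{thm:approx}}\label{app:approx}

We first bound $\|P_-\|_W$. It is finite by Theorem \ref{thm:bio}, and (\ref{eq:norms}) gives
$\|P_-\|_W\le S\|\psi\|_W+\eta_n\|P_-\|_W$. Hence, whenever $\eta_n\le\varepsilon<1$,
\begin{equation}\label{eq:P}
\|P_-\|_W\le\frac{S\|\psi\|_W}{1-\varepsilon}.
\end{equation}
As $\eta_n\to0$, (\ref{eq:P}) holds with $\varepsilon=1/2$ for all but finitely many $n$. If $S=0$ there are no exceptions, since then $\eta_n=0$. If $S>0$, we cover the exceptions by moving $\varepsilon$ closer to one.

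Next we pass from Fourier series to matrices. Let $g=f_\theta^{-1}=\sigma_\theta^{-2}|\phi_\theta|^2$, so that $\|g\|_W<\infty$. Let $v$ be a Fourier series whose coefficients are row vectors of length $n$, with $\|v\|_W<\infty$. Let $V$ be the matrix whose $k$th row is $n^{-1/2}v(\omega_{k,n})$. The $s$th row of $F_n^*\Delta_n(g)V$ is
\[
\frac1n\sum_{k=1}^ne^{-is\omega_{k,n}}g(\omega_{k,n})v(\omega_{k,n})
=\sum_{\tau\equiv s\ (\mathrm{mod}\ n)}(gv)_\tau ,
\]
where $(gv)_\tau$ is the $\tau$th Fourier coefficient of $gv$. Each $\tau$ occurs in exactly one row, so
\begin{equation}\label{eq:alias}
\|F_n^*\Delta_n(g)V\|_1\le\|gv\|_W\le\|g\|_W\|v\|_W .
\end{equation}

By (\ref{eq:Dinf}), $D_{\infty,n}(f)$ is a sum of two such matrices. The first has $v=P_\infty$. The second has $v(\omega)=e^{i\omega}\overline{P_\infty(\omega)}$ with the entries in reverse order, and this has the same norm. Therefore (\ref{eq:alias}) and (\ref{eq:norms}) bound the left hand side of (\ref{eq:b1}) by $2\|g\|_W\|P_\infty\|_W\le B$.

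By (\ref{eq:D}), $D_n(f)-D_{\infty,n}(f)$ has the same form, with $P_--P_\infty$ in place of $P_\infty$. Using (\ref{eq:norms}) and (\ref{eq:P}), the left hand side of (\ref{eq:b2}) is at most
\[
2\|g\|_W\|P_--P_\infty\|_W\le2\|g\|_W\,\eta_n\|P_-\|_W\le\frac{B\eta_n}{1-\varepsilon}.
\]
\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:long}}\label{app:long}

The matrix $\Gamma_n(f)$ is still positive definite, so (\ref{eq:conv}) holds. By the Riemann--Lebesgue lemma, $c(r)\to0$. Since $c$ has bounded variation, summation by parts shows that the series $\sum_{r\ge0}c(r)e^{\pm ir\omega}$ converge for $0<\omega<2\pi$. By Fej\'er's theorem and the continuity of $f$ at $\omega$, the two-sided series $\sum_rc(r)e^{ir\omega}$ has sum $f(\omega)$.

We may therefore sum (\ref{eq:conv}) over $\tau$ as before. This gives (\ref{eq:key}), and hence
\[
\widetilde F_n+\widetilde D_n(f)=\widetilde\Delta_n(f)\widetilde F_n\Gamma_n(f)^{-1}.
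\]
The last row of the unitary matrix $F_n$ is $n^{-1/2}\mathbf 1_n'$, so $\widetilde F_n^*\widetilde F_n=I_n-n^{-1}\mathbf 1_n\mathbf 1_n'$. Multiplying the display on the left by $\widetilde F_n^*\widetilde\Delta_n(f)^{-1}$ proves the stated identity.

For an ARFIMA model, $f(\omega)=|1-e^{i\omega}|^{-2d}g(\omega)$, where $g$ is a positive ARMA spectral density. Thus $c$ is the convolution of the absolutely summable Fourier coefficients of $g$ with the autocovariance $c_d$ of fractional noise. By \citet{hos81}, $c_d(r+1)=c_d(r)(r+d)/(r+1-d)$ for $r\ge0$. For $0<d<1/2$, the even sequence $c_d$ is therefore positive and decreasing on $r\ge0$, and so has bounded variation. Convolution with an absolutely summable sequence preserves bounded variation, which completes the proof.
\hfill$\Box$

\end{document}
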